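\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbf{K}}

\begin{document}

\title[Not feeling the boundary by the maximum principle]
{Heat kernel estimates for general boundary problems by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Li and Strohmaier which compares the
free heat kernel with that of an arbitrary non-negative self-adjoint extension
of the vector-valued Laplacian on an open set in $\R^d$. The proof applies the
classical maximum principle to averages over balls. It uses no wave equation,
Tauberian theorem or cut-off function. It gives a scale invariant bound with an
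explicit constant and the best possible power of $t$. We also determine the
exact range in which the original formulation holds with uniform constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a proper open subset of $\R^d$, $d\geq2$, and write
$\nabla^2=\partial_1^2+\dots+\partial_d^2$. Let $\Delta_U$ be any non-negative
self-adjoint extension in $L^2(U;\C^N)$ of the operator $-\nabla^2$ on
$C_c^\infty(U;\C^N)$. For $t>0$ the operator $e^{-t\Delta_U}$ has a smooth
matrix-valued kernel $\K_U(x,y;t)$. On the whole space the corresponding
objects are the free Laplacian $\Delta_0$ and
\[
\K_0(x,y;t)=(4\pi t)^{-d/2}e^{-|x-y|^2/4t}\,\mathrm{Id}.
\]
Kac's principle of not feeling the boundary (\cite{Kac}) asserts that the two
kernels are close for small $t$. For Dirichlet conditions van den Berg
(\cite{Berg}) made this quantitative. To discuss general conditions, put
\[
\rho(x)=\operatorname{dist}(x,\partial U),\qquad
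\rho(x,y)=\min(\rho(x),\rho(y)),\qquad R=\rho(x)+\rho(y),
\]
and let $k=2\lceil\frac{d+1}{2}\rceil-d$, which is $1$ for odd $d$ and $2$ for
even $d$. The main theorem of Li and Strohmaier (\cite[Theorem 1.1]{LS}) is the
following bound in the operator norm of $\C^N$, with constants independent of
the extension:
\begin{equation}\label{LS1}
\|\K_U(x,y;t)-\K_0(x,y;t)\|\leq
\big(C_1\rho(x,y)^{-d}+C_2\big)\frac{e^{-R^2/4t}}{t^{d+k-1/2}}
\qquad\Big(0<t\leq\frac{R^2}{8}\Big).
\end{equation}

One point in this statement needs correcting. In \cite{LS} the constants are
said to depend on $d$ alone, and this cannot be so for large $R$. For the
Dirichlet half-space and $x=y$ the left side is $(4\pi t)^{-d/2}e^{-R^2/4t}$,
which violates \eqref{LS1} when $t=R^2/8\to\infty$. The argument of \cite{LS}
is not affected. Its Theorems 2.2 and 2.3 contain powers of $R$, and what they
give for $t\leq R^2/8$ is
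\begin{equation}\label{LS2}
\|\K_U(x,y;t)-\K_0(x,y;t)\|\leq
C(d)\big(\rho(x,y)^{-d}+1\big)\Big(1+\frac Rt\Big)^{d+k}\,
\frac{\sqrt t}{R}\,e^{-R^2/4t}.
\end{equation}
We shall prove \eqref{LS2} in full, and \eqref{LS1} in every range of $(R,t)$
in which it is true.

The proof in \cite{LS} has three stages. Finite propagation speed, used as in
\cite{CGT}, reduces the problem to a diagonal bound for a power of the
resolvent. That bound comes from Safarov's Fourier Tauberian theorems
(\cite{Safarov}). Finally, the derivatives of a truncated Gaussian are
estimated up to order $d+k$. Later work on locality includes a qualitative
principle for hypoelliptic operators (\cite{CHT}), and a diagonal estimate for
general extensions which assumes an a priori bound of Gaussian type
(\cite[Proposition 4.1]{FL}). We know of no second proof of \eqref{LS2}.

The purpose of this note is to replace all three stages by one comparison
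argument. The maximum principle is a familiar route to Kac's principle when
pointwise bounds near the boundary are available (see e.g.\
\cite[Appendix C]{KP}). A general extension provides only an $L^2$ bound, and
its semigroup need not preserve positivity. Our observation is that the maximum
principle survives when boundary values are replaced by an integral over a
spherical shell, and such an integral is controlled by the $L^2$ norm. Two
known ideas enter. The first is that averaging over balls leads to the radial
Laplacian in dimension $d+2$; this is used, for instance, for the
Keller--Segel system (\cite[Section 3]{SW}). The second is to bound a kernel by
applying a local estimate once in each variable (\cite{LY}), here in the form
of the usual passage from $L^1$ to $L^2$ to $L^\infty$ (\cite{Davies}).

Let $\omega_n$ be the volume of the unit ball of $\R^n$, and set
$c_d=d^3\omega_d/\omega_{d-1}^2$.

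\begin{theorem}\label{main}
For all $x,y\in U$ and $0<t\leq R^2/8$,
\begin{equation}\label{new}
\|\K_U(x,y;t)-\K_0(x,y;t)\|\leq
5c_d\Big(\rho(x,y)^{-d}+\Big(\frac Rt\Big)^{d}\Big)
\frac{\sqrt t}{R}\,e^{-R^2/4t}.
\end{equation}
In particular \eqref{LS2} holds with $C(d)=5c_d$. If $L\geq1$ and
$R^{d-1}t^k\leq L$, then \eqref{LS1} holds with $C_1=5c_dL^{d+1}$ and
$C_2=5c_dL$.
\end{theorem}

The choice $L=\max(1,R^{d+3})$ covers all $t\leq R^2/8$. The choice $L=1$ gives
constants depending only on $d$ for all sufficiently small $t$.
Section~\ref{dirichlet} shows that a bound on $R^{d-1}t^k$ is necessary for
\eqref{LS1}. Apart from its constant, \eqref{new} can also be recovered from
\eqref{LS2} by dilating $U$ until $R=t$, so our main contribution is the proof.

\section{Vector-valued Laplacians}

We use two textbook facts (see \cite{Evans}). One is interior elliptic
regularity for $\nabla^2$. The other is the weak maximum principle: a real
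classical solution of the heat equation on a closed ball times $[\tau,T]$
attains its maximum at time $\tau$ or on the boundary sphere.

Our comparison function is
\[
E(\ell,t)=\frac1{\sqrt{\pi t}}\int_\ell^\infty e^{-s^2/4t}\,ds
\qquad(\ell\in\R,\ t>0).
\]
It is positive and decreasing in $\ell$, and it satisfies
$\partial_tE=\partial_\ell^2E$ and $E(0,t)=1$.

\subsection{A maximum principle for shells}

Fix $0<h<r$ and put
\[
B=\{z\in\R^d:|z|\leq r\},\qquad S=\{z\in B:|z|>r-h\}.
\]
A \emph{solution on $B$} is a smooth solution of $\partial_tu=\nabla^2u$ in a
neighbourhood of $B\times(0,\infty)$.

\begin{lemma}\label{shell}
Let $w$ be a real solution on $B$ with
$\limsup_{t\to0}\max_Bw(\cdot,t)\leq0$. If $\int_Sw(z,t)\,dz\leq0$ for all
$t>0$, then $w(0,t)\leq0$ for all $t>0$.
\end{lemma}

\begin{proof}
The average
\[
m(\sigma,t)=\frac1{\omega_d}\int_{|z|\leq1}w(\sigma z,t)\,dz
\qquad(|\sigma|\leq r)
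\]
is smooth and even in $\sigma$, and $m(0,t)=w(0,t)$. For $\sigma>0$ let
$I=\omega_d\sigma^dm=\int_{|z|\leq\sigma}w\,dz$. By the divergence theorem,
\[
\partial_tI
=\sigma^{d-1}\partial_\sigma\int_{|\theta|=1}w(\sigma\theta,t)\,d\theta
=\sigma^{d-1}\partial_\sigma\big(\sigma^{1-d}\partial_\sigma I\big),
\]
that is,
\[
\partial_tm=\partial_\sigma^2m+\frac{d+1}{\sigma}\,\partial_\sigma m.
\]
Hence $m(|\zeta|,t)$ solves the heat equation in the ball $|\zeta|\leq r$ of
$\R^{d+2}$. This includes the origin, where the function is $C^2$ because $m$
is even.

Suppose $w(0,T)>0$. Choose $\tau\in(0,T)$ with $w(\cdot,\tau)<w(0,T)$ on $B$.
The maximum $\mu$ of $m$ on $[0,r]\times[\tau,T]$ is at least $w(0,T)$, so it
is not attained at time $\tau$. By the maximum principle $\mu=m(r,s)$ for some
$s$. Then
\[
\int_Sw(z,s)\,dz=\omega_d\big(r^d\mu-(r-h)^dm(r-h,s)\big)\geq\mu|S|>0,
\]
a contradiction.
\end{proof}

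The next lemma turns an $L^2$ bound into a pointwise bound, and at the same
time adds $r-h$ to the distance in $E$.

\begin{lemma}\label{gain}
Let $u$ be a $\C^N$-valued solution on $B$ which tends to $0$ uniformly on $B$
as $t\to0$. Let $M,\ell\geq0$. If $\|u(\cdot,t)\|_{L^2(B)}\leq ME(\ell,t)$ for
all $t>0$, then
\[
|u(0,t)|\leq(c_dh^{-d})^{1/2}\,M\,E(\ell+r-h,t)\qquad(t>0).
\]
\end{lemma}

\begin{proof}
The function $b(z,t)=E(\ell+r-h-z_1,t)$ is a positive solution on $B$. It is at
least $E(\ell,t)$ on the cap $P=\{z\in B:z_1>r-h\}\subset S$. With
$\kappa=|S|^{1/2}/|P|$, the Cauchy--Schwarz inequality gives
\[
\int_S|u(z,t)|\,dz\leq|S|^{1/2}ME(\ell,t)\leq\kappa M\int_Sb(z,t)\,dz.
\]
So Lemma~\ref{shell} applies to
$w=\operatorname{Re}\langle v,u\rangle-\kappa Mb$ for each unit vector
$v\in\C^N$, and yields $|u(0,t)|\leq\kappa Mb(0,t)$.

The cap contains a cone of height $h$ and base radius
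$\sqrt{2rh-h^2}\geq\sqrt{rh}$. Thus
\[
|P|\geq d^{-1}\omega_{d-1}(rh)^{(d-1)/2}h,\qquad |S|\leq d\omega_dr^{d-1}h,
\]
and $\kappa^2\leq c_dh^{-d}$.
\end{proof}

\subsection{Duality}

Let $\iota:L^2(U;\C^N)\to L^2(\R^d;\C^N)$ be extension by zero. The operator
with kernel $\K_U-\K_0$ is
\[
W(t)=e^{-t\Delta_U}-\iota^*e^{-t\Delta_0}\iota.
\]
Both terms are self-adjoint and lie between $0$ and $1$. Hence $W(t)$ is
self-adjoint and
\begin{equation}\label{contraction}
\|W(t)f\|_{L^2}\leq\|f\|_{L^2}=\|f\|_{L^2}\,E(0,t).
\end{equation}

Since $\Delta_U$ is symmetric and extends $-\nabla^2$ on test functions, it
acts on its whole domain as $-\nabla^2$ in the sense of distributions. A
function $f\in C_c^\infty(U;\C^N)$ lies in the domain of every power of
$\Delta_U$, so $t\mapsto\Delta_U^je^{-t\Delta_U}f$ is smooth from $[0,\infty)$
to $L^2$ for every $j$. By elliptic regularity $e^{-t\Delta_U}f$ is smooth on
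$U\times[0,\infty)$, and it solves the heat equation with initial value $f$.
The same is true of the free evolution. Therefore $W(t)f$ is a smooth solution
of the heat equation in $U$ which tends to $0$ locally uniformly as $t\to0$.
Lemma~\ref{gain} can thus be applied to it on any closed ball in $U$.

\begin{theorem}\label{alltimes}
For all $x,y\in U$, $t>0$ and $0<h\leq\rho(x,y)$,
\[
\|\K_U(x,y;t)-\K_0(x,y;t)\|\leq c_d\,h^{-d}E(R-2h,t).
\]
\end{theorem}

\begin{proof}
By continuity we may assume $h<\rho(x,y)$. Choose $r_1\in(h,\rho(x))$ and
$r_2\in(h,\rho(y))$. Put $A=(c_dh^{-d})^{1/2}$ and
$V=\{z\in U:\rho(z)>r_2\}$, an open neighbourhood of $y$.

Let $f\in C_c^\infty(U;\C^N)$. By \eqref{contraction} and Lemma~\ref{gain},
used with $\ell=0$ on balls of radius $r_2$,
\[
|(W(t)f)(z)|\leq A\|f\|_{L^2}\,E(r_2-h,t)\qquad(z\in V,\ t>0).
\]
Let $g\in C_c^\infty(V;\C^N)$. Since
$\langle f,W(t)g\rangle=\langle W(t)f,g\rangle$ and the functions $f$ are dense
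in $L^2$, it follows that
\[
\|W(t)g\|_{L^2}\leq A\|g\|_{L^1}\,E(r_2-h,t)\qquad(t>0).
\]
This is again the hypothesis of Lemma~\ref{gain}, now with $\ell=r_2-h$. On the
ball of radius $r_1$ about $x$ the lemma gives
\[
|(W(t)g)(x)|\leq A^2\|g\|_{L^1}\,E(r_1+r_2-2h,t).
\]
Take $g=\varphi_nv$, where $v\in\C^N$ is a unit vector and the functions
$\varphi_n\geq0$ have integral $1$ and supports shrinking to $y$. The left side
tends to $|(\K_U-\K_0)(x,y;t)v|$. Finally let $r_1\to\rho(x)$ and
$r_2\to\rho(y)$.
\end{proof}

\subsection{Choosing the width of the shell}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $h=\min(\rho(x,y),t/R)$ and $\ell=R-2h$. As $t\leq R^2/8$, we have
\[
h^{-d}\leq\rho(x,y)^{-d}+(R/t)^d,\qquad
\ell\geq\tfrac34R,\qquad \ell^2\geq R^2-4t.
\]
Inserting the factor $s/\ell\geq1$ in the integral defining $E$ gives
\[
E(\ell,t)\leq\frac{2\sqrt t}{\sqrt\pi\,\ell}\,e^{-\ell^2/4t}
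\leq\frac{8e}{3\sqrt\pi}\,\frac{\sqrt t}{R}\,e^{-R^2/4t}.
\]
Since $8e/(3\sqrt\pi)<5$, Theorem~\ref{alltimes} gives \eqref{new}, and
\eqref{LS2} follows at once.

The right side of \eqref{new} equals
\[
5c_d\,R^{d-1}t^k\Big(\Big(\frac tR\Big)^d\rho(x,y)^{-d}+1\Big)
\frac{e^{-R^2/4t}}{t^{d+k-1/2}}.
\]
Suppose $R^{d-1}t^k\leq L$ with $L\geq1$. If $R\leq1$ then $t/R\leq R/8\leq L$.
If $R\geq1$ then $t/R\leq t\leq L^{1/k}\leq L$. This proves \eqref{LS1} with
the stated constants.
\end{proof}

\section{Dirichlet boundary conditions}\label{dirichlet}

The proof of Theorem~\ref{main} is complete. We now show that the Dirichlet
Laplacian of a ball attains \eqref{new} up to a constant. Here $N=1$, and we
write $K$ for $\K$.

\begin{theorem}\label{ball}
There is $\gamma_d>0$, depending only on $d$, such that the Dirichlet heat
kernel of $U=\{|z|<r\}$ satisfies, with $R=2r$,
\[
K_0(0,0;t)-K_U(0,0;t)\geq\gamma_d\,R^{d-1}t^{1/2-d}e^{-R^2/4t}\qquad(t>0).
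\]
\end{theorem}

\begin{proof}
Let $u(z,s)=K_0(z,0;s)-K_U(z,0;s)$, and let $v(z,s)$ be the mean of
$K_0(z,2r\theta;s)$ over unit vectors $\theta$. Both functions solve the heat
equation in $U$ and extend continuously to $\overline U\times[0,\infty)$ with
initial value $0$. At a boundary point $z=r\eta$ we have $u(z,s)=K_0(z,0;s)$
and $|z-2r\theta|^2=r^2+2r^2|\eta-\theta|^2$. So $v=a(s)u$ on $\partial U$,
where
\[
a(s)=\frac1{d\omega_d}\int_{|\theta|=1}e^{-r^2|\eta-\theta|^2/2s}\,d\theta.
\]
The function $a$ is increasing and does not depend on $\eta$. Hence
$v\leq a(t)u$ on $\partial U\times[0,t]$, and the maximum principle gives
\[
a(t)\,u(0,t)\geq v(0,t)=(4\pi t)^{-d/2}e^{-R^2/4t}.
\]
A spherical cap of radius $\delta$ has measure $O(\delta^{d-1})$, so
$a(t)\leq C(t/r^2)^{(d-1)/2}$ with $C$ depending only on $d$. The claim
follows.
\end{proof}

Thus the power $t^{1/2-d}$ in \eqref{new} cannot be improved. Moreover, for
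this example \eqref{LS1} requires
\[
\gamma_dR^{d-1}t^k\leq C_1(R/2)^{-d}+C_2.
\]
When $t\leq R^2/8$, the left side can tend to infinity only if $R$ does, and
then the right side stays bounded. Together with Theorem~\ref{main} this
settles the range of \eqref{LS1}. On a given set of pairs $(R,t)$ with
$t\leq R^2/8$, it holds with the same constants for all open sets and all
extensions if and only if $R^{d-1}t^k$ is bounded on that set.

\section{Neumann boundary conditions}

For $x=y$ and $t\leq\rho(x)^2/2$ we have $R=2\rho(x)$ and
$\rho(x)^{-1}\leq R/t$. By \eqref{new}, the Neumann heat kernel of any proper
open subset $U$ of $\R^d$ therefore satisfies
\[
\big|K_U(x,x;t)-(4\pi t)^{-d/2}\big|\leq
5\cdot2^dc_d\,\rho(x)^{d-1}\,t^{1/2-d}\,e^{-\rho(x)^2/t}.
\]
This recovers the answer to a question of Lacey given in
\cite[Section 4]{LS}, with the exponent $d-\frac12$ in place of
$2\lceil\frac{d+1}{2}\rceil-\frac12$.

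\end{document}
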